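\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Orb}{Orb}

\begin{document}

\title{A Short Proof of Dye's Theorem in Cantor Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of a theorem of Medynets: for Cantor systems whose orbits have at least three points and whose full groups have many involutions, every isomorphism of full groups is induced by an orbit equivalence. We define the orbit equivalence directly on points, using two elementary lemmas and compactness. No Boolean algebras, ultrafilters or earlier reconstruction theorems are needed.
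\end{abstract}

\section{Introduction}

A {\it Cantor dynamical system} $(X,G)$ consists of a Cantor set $X$ and a subgroup $G$, countable or not, of the homeomorphism group $\Homeo(X)$. Write $\Orb_G(x)$ for the orbit of a point $x$. The homeomorphisms that keep every point in its own orbit form the {\it full group}
$$[G]=\{g\in\Homeo(X) : g(x)\in\Orb_G(x)\text{ for each }x\in X\}.$$
An {\it orbit equivalence} between $(X_1,G_1)$ and $(X_2,G_2)$ is a homeomorphism $X_1\to X_2$ that carries each $G_1$-orbit onto a $G_2$-orbit.

Dye \cite{Dye} discovered that an ergodic measure-preserving action of a countable group can be recovered, up to orbit equivalence, from the algebraic structure of its full group. Giordano, Putnam and Skau \cite{GPS} proved the analogous statement for minimal homeomorphisms of a Cantor set, and Miller and Rosendal \cite{MR} did so for Borel actions.

Medynets \cite{Med} extended the topological statement to a class of Cantor systems that need not be minimal and may have finite orbits (Theorem \ref{Main} below). His proof starts from Fremlin's reconstruction theorem \cite[384D]{Fre}, which yields an isomorphism between the Boolean algebras of regular open sets. It then characterizes the clopen sets among the regular open ones in group-theoretic terms. As noted in \cite{Med}, the result can also be extracted from Rubin's work on Boolean algebras \cite{RubBA}. Nyland and Ortega \cite{NO} treat topological full groups of non-minimal groupoids, building on \cite{Rub}.

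More direct arguments are known under additional hypotheses. Belk, Elliott and Matucci \cite{BEM} gave a short proof of Rubin's theorem on locally dense actions, but an action on a Cantor set with a finite orbit is never locally dense. Matui's proof of \cite[Theorem 3.5]{Mat} assumes, among other things, that the closed support of every involution is clopen. This fails already for $G=\Homeo(X)$.

The purpose of this note is to prove Medynets' theorem in full from first principles. Given an isomorphism $\alpha:[G_1]\to[G_2]$, we show that it is implemented by the map $\Lambda$ defined by
$$\{\Lambda(x)\}=\bigcap_{g\in[G_1],\ g(x)\neq x}\overline{\supp(\alpha(g))}.$$
The intersection is non-empty because a commutation relation detects whether two involutions have disjoint supports (Lemma \ref{Disjoint}). It has at most one point because the neighborhood stabilizers of any two distinct points generate the full group (Lemma \ref{Generate}).

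The closest earlier argument is that of \cite[Section 3]{Mat}, which follows \cite[384D]{Fre}; see also \cite[Section 5]{BM}. We borrow two ideas from it. The first, Fremlin's, is to consider the involutions in the centralizer of an involution $\pi$ that commute with all their conjugates in that centralizer. The computation at the end of Lemma \ref{Disjoint} also appears in \cite[Lemma 3.3]{Mat}. In those works this is one of four steps in an algebraic description of the subgroup supported where $\pi$ is. We take $\pi$ to be the {\it product} of the two involutions being compared, and then this step alone suffices. The second idea, from the proof of \cite[Theorem 3.5]{Mat}, is to obtain a point and the continuity of $\Lambda$ from an intersection of supports. There the intersection runs over involutions with clopen supports. Ours runs over all elements that move $x$, and Lemma \ref{Generate}, which rests on a standard cut-and-paste factorization, removes the need to recognize clopen sets. Matching points through their stabilizers is an idea that goes back at least to Whittaker \cite{Whi}.

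\section{Spatial Realization}

This section contains the whole proof; it relies on none of the results cited above.

The {\it support} of a homeomorphism $g$ of a Cantor set $X$ is the open set
$$\supp(g)=\{x\in X : g(x)\neq x\}.$$
We say that $g$ is {\it supported in} $U$ if $\supp(g)\subset U$; in that case $g(U)=U$. Homeomorphisms with disjoint supports commute, and $\supp(hgh^{-1})=h(\supp(g))$. An {\it involution} is an element of order exactly two.

If $U$ is a clopen set with $g(U)\cap U=\emptyset$, let $g_U$ be the homeomorphism equal to $g$ on $U$, to $g^{-1}$ on $g(U)$, and to the identity elsewhere. If $g$ belongs to a full group $[G]$, then so does $g_U$.

\begin{definition}
A group $\Gamma\subset\Homeo(X)$ {\it has many involutions} if every non-empty open subset of $X$ contains the support of an involution from $\Gamma$.
\end{definition}

In \cite{Med} this condition is phrased with regular open sets and with the interior of $\overline{\supp(g)}$ in place of $\supp(g)$. The two versions agree, since the clopen sets form a base of the topology.

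\begin{theorem}[Medynets]\label{Main}
For $i=1,2$, let $(X_i,G_i)$ be a Cantor dynamical system in which no orbit has fewer than three points, and suppose that $[G_i]$ has many involutions. The two systems are orbit equivalent if and only if the groups $[G_1]$ and $[G_2]$ are isomorphic.

Moreover, each isomorphism $\alpha:[G_1]\to[G_2]$ has the form $\alpha(g)=\Lambda g\Lambda^{-1}$ for some homeomorphism $\Lambda:X_1\to X_2$.
\end{theorem}

\noindent{\it Proof.} Conjugation by an orbit equivalence maps $[G_1]$ onto $[G_2]$. Conversely, a homeomorphism that conjugates $[G_1]$ onto $[G_2]$ is an orbit equivalence, because $G_i$ and $[G_i]$ have the same orbits. So it is enough to prove the last assertion.

In the next two lemmas, $(X,G)$ is either of the two systems and $\Gamma=[G]$.

\begin{lemma}\label{Disjoint}
Two involutions $\sigma,\tau\in\Gamma$ have disjoint supports if and only if $\sigma$ commutes with $\tau$ and with $c\sigma c^{-1}$ for every $c\in\Gamma$ that commutes with $\sigma\tau$.
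\end{lemma}

\begin{proof}
Both conditions imply that $\sigma$ and $\tau$ commute, so we assume this. Then $\pi=\sigma\tau$ satisfies $\pi^2=1$.

Suppose that the supports are disjoint. Then $\sigma(x)\in\{x,\pi(x)\}$ for all $x$, so $\sigma$ maps each $\pi$-orbit to itself. An element $c$ commuting with $\pi$ permutes the $\pi$-orbits, so $c\sigma c^{-1}$ also maps each $\pi$-orbit to itself. These orbits have at most two points, hence $\sigma$ and $c\sigma c^{-1}$ commute.

Now suppose that $\sigma$ and $\tau$ both move a point $x$. Then $\sigma(x)\notin\{x,\pi(x)\}$, so there is a non-empty open set $U$ with
$$\sigma(U)\cap\bigl(U\cup\pi(U)\bigr)=\emptyset.$$
Either $\pi$ is the identity on $U$, or we can shrink $U$ so that $\pi(U)\cap U=\emptyset$.

Take an involution $s\in\Gamma$ supported in $U$, a non-empty open set $V\subset U$ with $s(V)\cap V=\emptyset$, and an involution $t\in\Gamma$ supported in $V$. Since $sts$ is supported in $s(V)$, we have $sts\neq t$. Thus $d=st$ is supported in $U$ and $d^2\neq1$. Choose $z\in U$ with $d(z)\neq d^{-1}(z)$.

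Put $c=d$ if $\pi$ is the identity on $U$, and $c=d\,(\pi d\pi)$ if $\pi(U)\cap U=\emptyset$. In both cases $c$ commutes with $\pi$, agrees with $d$ on $U$, and is the identity on $\sigma(U)$. Therefore
$$\sigma\,(c\sigma c^{-1})(z)=d^{-1}(z)\neq d(z)=(c\sigma c^{-1})\,\sigma(z),$$
so $\sigma$ does not commute with $c\sigma c^{-1}$.
\end{proof}

For $y\in X$, let $N_y=\{g\in\Gamma : y\notin\overline{\supp(g)}\}$. This is the subgroup of elements that are the identity on some neighborhood of $y$.

\begin{lemma}\label{Generate}
If $y\neq z$, then $N_y$ and $N_z$ generate $\Gamma$.
\end{lemma}

\begin{proof}
Let $K\subset\Gamma$ be the stabilizer of the set $\{y,z\}$. It is a proper subgroup, since the orbit of $y$ has at least three points. Hence $\Gamma\setminus K$ generates $\Gamma$: if $g\notin K$, then any $k\in K$ is the product of the elements $kg$ and $g^{-1}$, both outside $K$.

It remains to show that each $g\in\Gamma\setminus K$ lies in $\langle N_y,N_z\rangle$. By symmetry we may assume that $g(y)\notin\{y,z\}$. Choose a clopen set $U\ni y$ such that $U$, $g(U)$ and $\{z\}$ are pairwise disjoint. Then $g_U\in N_z$ and $g_U^{-1}g\in N_y$, and $g$ is the product of these two elements.
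\end{proof}

\noindent{\it Continuation of the proof.} Fix an isomorphism $\alpha:[G_1]\to[G_2]$. For $x\in X_1$, set
$$F(x)=\bigcap_{g\in[G_1],\ g(x)\neq x}\overline{\supp(\alpha(g))}\ \subset X_2.$$
Thus $y\in F(x)$ exactly when every element of $\alpha^{-1}(N_y)$ fixes $x$.

\smallskip
(1) {\it The set $F(x)$ is non-empty.} Let $g_1,\dots,g_n\in[G_1]$ move $x$. Choose an open set $U\ni x$ with $g_k(U)\cap U=\emptyset$ for all $k$, and an involution $\sigma\in[G_1]$ supported in $U$. The involutions $\sigma$ and $g_k\sigma g_k^{-1}$ have disjoint supports. The criterion of Lemma \ref{Disjoint} involves only the group law, so their images under $\alpha$ have disjoint supports too. That is, the non-empty set $S=\supp(\alpha(\sigma))$ is disjoint from $\alpha(g_k)(S)$. Hence $S\subset\supp(\alpha(g_k))$ for all $k$. The closed sets defining $F(x)$ therefore have the finite intersection property, and $X_2$ is compact.

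\smallskip
(2) {\it The set $F(x)$ has only one point.} If it contained distinct points $y$ and $z$, then $\alpha^{-1}(N_y)$ and $\alpha^{-1}(N_z)$ would fix $x$. By Lemma \ref{Generate}, all of $[G_1]$ would fix $x$, contrary to the hypothesis on orbits.

\smallskip
Define $\Lambda:X_1\to X_2$ by $F(x)=\{\Lambda(x)\}$. An element $h$ moves $x$ if and only if $ghg^{-1}$ moves $g(x)$. Hence $F(g(x))=\alpha(g)(F(x))$, that is,
\begin{equation}\label{Equivariant}
\Lambda g=\alpha(g)\Lambda\qquad\text{for all }g\in[G_1].
\end{equation}

(3) {\it The map $\Lambda$ is continuous.} Let $W$ be an open set containing $\Lambda(x)$. By compactness, there are $g_1,\dots,g_n\in[G_1]$ moving $x$ with $\bigcap_k\overline{\supp(\alpha(g_k))}\subset W$. Then $\Lambda$ maps the neighborhood $\bigcap_k\supp(g_k)$ of $x$ into $W$.

\smallskip
(4) {\it The map $\Lambda$ is a homeomorphism.} The same construction applied to $\alpha^{-1}$ gives a continuous map $\Lambda':X_2\to X_1$. By (\ref{Equivariant}) and its analogue for $\Lambda'$, the map $\Lambda'\Lambda$ commutes with every element of $[G_1]$. So the point $x'=\Lambda'\Lambda(x)$ is fixed by every element that fixes $x$, and in particular by $N_x$. It is also fixed by $N_{x'}$, but not by all of $[G_1]$. Lemma \ref{Generate} now forces $x'=x$. Thus $\Lambda'\Lambda$ is the identity, and by symmetry so is $\Lambda\Lambda'$.

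\smallskip
Finally, (\ref{Equivariant}) gives $\alpha(g)=\Lambda g\Lambda^{-1}$ for all $g\in[G_1]$. \hfill$\square$

\begin{definition}
The {\it topological full group} $[[G]]$ of a Cantor system $(X,G)$ consists of the homeomorphisms of $X$ that agree, near each point, with some element of $G$.
\end{definition}

\begin{remark}
The construction of $\Lambda$ used only three properties of the groups $[G_i]$: they have many involutions, their orbits have at least three points, and they are closed under the operations $g\mapsto g_U$. Any isomorphism between two groups with these properties is therefore induced by a homeomorphism.

This includes the groups $[[G_i]]$ of the systems in Theorem \ref{Main}, a case also pointed out in \cite{Med}. Only the first property needs checking. Given a non-empty open set $A$, an involution of $[G_i]$ supported in $A$ provides $x\in A$ and $g\in G_i$ with $g(x)\in A\setminus\{x\}$. For a small clopen set $U\ni x$, the involution $g_U\in[[G_i]]$ is supported in $A$.
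\end{remark}

\begin{thebibliography}{99}

\bibitem{BEM} J.~Belk, L.~Elliott and F.~Matucci, A short proof of Rubin's theorem, {\it Israel J. Math.} {\bf 267} (2025), 157--169.

\bibitem{BM} S.~Bezuglyi and K.~Medynets, Full groups, flip conjugacy, and orbit equivalence of Cantor minimal systems, {\it Colloq. Math.} {\bf 110} (2008), 409--429.

\bibitem{Dye} H.~A.~Dye, On groups of measure preserving transformations I, II, {\it Amer. J. Math.} {\bf 81} (1959), 119--159; {\bf 85} (1963), 551--576.

\bibitem{Fre} D.~H.~Fremlin, {\it Measure Theory, Vol.~3: Measure Algebras}, Torres Fremlin, Colchester, 2004.

\bibitem{GPS} T.~Giordano, I.~F.~Putnam and C.~F.~Skau, Full groups of Cantor minimal systems, {\it Israel J. Math.} {\bf 111} (1999), 285--320.

\bibitem{Mat} H.~Matui, Topological full groups of one-sided shifts of finite type, {\it J. Reine Angew. Math.} {\bf 705} (2015), 35--84.

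\bibitem{Med} K.~Medynets, Reconstruction of orbits of Cantor systems from full groups, {\it Bull. Lond. Math. Soc.} {\bf 43} (2011), 1104--1110. Preprint version: Full groups and orbit equivalence in Cantor dynamics, arXiv:1006.1145.

\bibitem{MR} B.~D.~Miller and C.~Rosendal, Isomorphism of Borel full groups, {\it Proc. Amer. Math. Soc.} {\bf 135} (2007), 517--522.

\bibitem{NO} P.~Nyland and E.~Ortega, Topological full groups of ample groupoids with applications to graph algebras, arXiv:1806.11087.

\bibitem{RubBA} M.~Rubin, On the reconstruction of Boolean algebras from their automorphism groups, in {\it Handbook of Boolean Algebras}, Vol.~2, North-Holland, Amsterdam, 1989.

\bibitem{Rub} M.~Rubin, On the reconstruction of topological spaces from their groups of homeomorphisms, {\it Trans. Amer. Math. Soc.} {\bf 312} (1989), 487--538.

\bibitem{Whi} J.~V.~Whittaker, On isomorphic groups and homeomorphic spaces, {\it Ann. of Math.} {\bf 78} (1963), 74--91.

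\end{thebibliography}

\end{document}
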